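\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ev}{\operatorname{ev}}
\begin{document}

\title{Which graphs are rigid in a subspace of $\ell_q$?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{52C25, 05C50, 46B20}
\keywords{bar-joint framework, infinitesimal rigidity, polynomial norm, spanning trees}

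\begin{abstract}
We prove a Laman-type theorem in every dimension for polynomial norms of a fixed degree. Let $q\geq 50$ be an even integer and let $d\geq3$. In almost every $d$-dimensional subspace of $\ell_q^N$, where $N\geq 8d^5$, a graph is minimally rigid if and only if it is $(d,d)$-tight. More generally, this holds for every polynomial norm of degree $q$ on $\bR^d$ outside one algebraic hypersurface, which does not depend on the graph. In high dimensions every even degree $q\geq8$ is allowed. This establishes the generic form of the sparsity conjecture of Kitson and Power for these degrees, though not the conjecture for $\ell_q^d$ itself. As an application we determine which triangulated manifolds are rigid in these spaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A square made of hinged bars will fold, and one diagonal is enough to stop it. For a generic structure in the Euclidean plane such questions can always be answered by counting: the theorem of Pollaczek-Geiringer \cite{pol} and Laman \cite{laman} says that the minimally rigid graphs are those with $2|V|-3$ edges and no overfull subgraph. The corresponding count is insufficient in Euclidean spaces of dimension three or more. A good characterisation in dimension three, of a more intricate kind, has been announced only very recently \cite{graver}.

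Might a change of norm restore the count? Kitson and Power \cite{kp} showed that in the $\ell_q$-plane, $q\neq2$, the minimally rigid graphs are the edge-disjoint unions of two spanning trees, and Dewar \cite{dew2} extended this to all non-Euclidean normed planes. Kitson and Power conjectured that $d$ spanning trees play the same role in $\ell_q^d$. Dewar, Kitson and Nixon \cite{dkn} confirmed this for graphs on at most $2d$ vertices, for certain graphs of maximum degree $d+2$, and for triangulations of the projective plane. Sugiyama and Tanigawa \cite{st} observed that for even $q$ the conjecture is a question about secant varieties. Characterisations valid for all graphs were found by Dewar and Kitson \cite{dk} for some non-smooth cylindrical spaces of dimensions three and four.

In this article $q$ is an even integer and we consider all norms whose $q$-th power is a polynomial. These include the norm of every subspace of $\ell_q^N$. In Section \ref{s:rigidity} we recall the background and state our main result (Theorem \ref{t:main}): once $q$ exceeds an absolute constant, the conjectured characterisation holds for almost every such norm, in every dimension and for all graphs at once. We stress that the degree does not grow with the dimension. For fixed $q$ and $d$ there are only finitely many coefficients to choose, while the graph may have arbitrarily many edges, so the rows of the rigidity matrix cannot be perturbed separately.

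The proof has two parts. In Section \ref{s:free} we isolate a property of a polynomial, which we call \emph{freeness}. It allows a vertex of degree at most $2d-1$ to be placed so that its bars are as effective as bars with independent generic directions, whatever the rest of the framework may be (Proposition \ref{p:vertex}). This takes the place of an inductive construction by Henneberg moves, and reduces the problem to the matrix used for body-bar frameworks by Tay \cite{tay} and by White and Whiteley \cite{ww}. In Section \ref{s:generic} we show that almost every polynomial is free (Theorem \ref{t:free}). The point is that the rest of the framework, however large, acts on the vertex through a determinant depending on only $O(d^3)$ parameters. All such determinants can then be handled together by a dimension count, which we borrow from the work of Heintz and Schnorr \cite{hs} on polynomial identity testing.

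Section \ref{s:app} contains applications to highly connected graphs and to triangulated manifolds. Our results fall short of the conjecture for $\ell_q^d$ itself, and they do not cover the degrees $4$ and $6$. We finish by showing that the polynomial which defines $\ell_q^d$ is not free when $d>q$.

\section{Rigidity in polynomial normed spaces}\label{s:rigidity}

All graphs are finite and simple. Write $\F_{q,d}$ for the real vector space of \emph{forms}, that is homogeneous polynomials, of even degree $q$ in $d$ variables. A normed space $X=(\bR^d,\|\cdot\|)$ is \emph{polynomial of degree $q$} if $F=\|\cdot\|^q$ belongs to $\F_{q,d}$ (see \cite{rez}). We call $F$ the \emph{form of $X$}. The forms that arise in this way have non-empty interior in $\F_{q,d}$, since any form close to $\|\cdot\|_2^q$ has positive definite Hessian away from the origin.

If $U$ is a real $N\times d$ matrix with rows $u_1,\dots,u_N$, we put
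\[F_U(x)=\sum_{i=1}^N\langle u_i,x\rangle^q.\]
When $U$ has rank $d$, its column space is a $d$-dimensional subspace of $\ell_q^N$ which is isometric to the polynomial normed space with form $F_U$.

\subsection{The rigidity matrix}
Let $G=(V,E)$ be a graph and let $X$ be a polynomial normed space with form $F$. A \emph{placement} of $G$ is a point $p\in X^V$ with $p_v\neq p_w$ for all $vw\in E$, and the pair $(G,p)$ is a \emph{framework}. The space $X$ is smooth, and the support functional of $x\neq0$ is a positive multiple of $\nabla F(x)$. Thus, up to a scaling of its rows, the rigidity matrix of $(G,p)$ is the $|E|\times d|V|$ matrix $R_F(G,p)$ whose row for the edge $vw$ is
\[\big(\,0\ \cdots\ 0\ \ \underbrace{\nabla F(p_v-p_w)}_{v}\ \ 0\ \cdots\ 0\ \ \underbrace{-\nabla F(p_v-p_w)}_{w}\ \ 0\ \cdots\ 0\,\big).\]
As $\nabla F$ is an odd function, this row does not depend on the order of $v$ and $w$.

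The framework is \emph{independent} if $R_F(G,p)$ has independent rows, and \emph{regular} if $R_F(G,p)$ has the largest rank among all placements. The entries are real polynomials in $p$. Hence the regular placements form a non-empty Zariski open set, and the largest rank is unchanged if we allow $p\in(\bC^d)^V$.

\subsection{Framework rigidity}
A framework is \emph{rigid} if every nearby placement with the same edge lengths is its image under an isometry of $X$. Let $\T(p)$ be the tangent space at $p$ to the orbit of $p$ under the isometry group. By \cite[Theorem 1.1]{dew1}, a regular framework is rigid if and only if
\begin{equation}\label{e:rigid}
\rank R_F(G,p)=d|V|-\dim\T(p).
\end{equation}
A graph is \emph{independent} or \emph{rigid} in $X$ if some regular placement has the corresponding property. It is \emph{minimally rigid} if it has a placement with both properties.

\begin{lemma}\label{l:trivial}
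If $K_{2d}$ is independent in $X$ then $\dim\T(p)=d$ for every framework $(G,p)$ in $X$.
\end{lemma}

\begin{proof}
Isometries of $X$ are affine by the Mazur--Ulam theorem. So $\T(p)$ consists of the vectors $(Ap_v+b)_{v\in V}$, where $b\in\bR^d$ and $A$ lies in the Lie algebra of the group of linear isometries. These vectors belong to the kernel of $R_F(G,p)$. Choose an independent placement $p'$ of $K_{2d}$ which affinely spans $\bR^d$. The kernel of $R_F(K_{2d},p')$ has dimension $2d^2-\binom{2d}{2}=d$, so it consists of the constant vectors. For each $A$ in the Lie algebra, $Ap'_v$ is therefore independent of $v$, and so $A=0$.
\end{proof}

\subsection{The sparsity conjecture}
A graph is \emph{$(d,d)$-sparse} if $|E(H)|\leq d|V(H)|-d$ for each non-empty subgraph $H$, and \emph{$(d,d)$-tight} if in addition $|E|=d|V|-d$. Nash-Williams \cite{nw2} proved that a graph is $(d,d)$-sparse if and only if it is an edge-disjoint union of $d$ forests. The $(d,d)$-tight graphs are thus the edge-disjoint unions of $d$ spanning trees, and $K_{2d}$ is one of them. Translations lie in the kernel of the rigidity matrix of every subgraph, so an independent graph is always $(d,d)$-sparse.

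\begin{conjecture}[\cite{kp,dkn}]\label{con}
For $1<q<\infty$ and $q\neq2$, every $(d,d)$-sparse graph is independent in $\ell_q^d$.
\end{conjecture}

For even $q$, lower semicontinuity of rank shows that Conjecture \ref{con} would imply the same statement for almost every polynomial norm of degree $q$. Our main theorem proves this consequence unconditionally in the range below, with an exceptional set that does not depend on the graph.

\begin{theorem}\label{t:main}
Let $q$ be an even integer and suppose that
\begin{equation}\label{e:range}
q\geq50\ \text{ and }\ d\geq3,\qquad\text{or}\qquad q\geq8\ \text{ and }\ d\geq1000.
\end{equation}
There is a non-zero homogeneous polynomial $\Phi:\F_{q,d}\to\bR$ with the following property. If $X$ is a polynomial normed space whose form $F$ satisfies $\Phi(F)\neq0$ then, for every graph $G$,
\begin{enumerate}[(i)]
\item $G$ is independent in $X$ if and only if $G$ is $(d,d)$-sparse,
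\item $G$ is minimally rigid in $X$ if and only if $G$ is $(d,d)$-tight, and
\item $G$ is rigid in $X$ if and only if $G$ contains $d$ edge-disjoint spanning trees.
\end{enumerate}
Moreover, if $N\geq8d^5$ then (i)--(iii) hold in almost every $d$-dimensional subspace of $\ell_q^N$.
\end{theorem}

\section{Free forms}\label{s:free}

In this section we work over $\bC$, and gradients are written as row vectors.

\subsection{Row determinants}

\begin{definition}
Let $t_1,\dots,t_k$ be row vectors, each consisting of $d$ indeterminates. A \emph{row determinant of order $k$} is a polynomial
\[D_A(t_1,\dots,t_k)=\det\begin{bmatrix}t_1A_1\\ \vdots\\ t_kA_k\end{bmatrix},\]
where $A=(A_1,\dots,A_k)$ is a tuple of complex $d\times k$ matrices. We write $\D_k$ for the Zariski closure of the set of row determinants in the space of multilinear forms on $(\bC^d)^k$.
\end{definition}

These are determinants in which each variable has a coefficient matrix of rank at most one, a class studied by Lov\'asz \cite{lov}. The variety $\D_k$ is a cone, and we denote its projectivisation by $\mathbb{P}\D_k$.

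\begin{lemma}\label{l:dim}
$\dim\mathbb{P}\D_k\leq k^2(d-1)$.
\end{lemma}

\begin{proof}
Regard $A$ as a $kd\times k$ matrix, so that it ranges over a space of dimension $k^2d$. We have $D_{Ag}=D_A$ for all $g\in\mathrm{SL}_k(\bC)$. A general $A$ has rank $k$, and then its orbit has dimension $k^2-1$. Hence $\dim\D_k\leq k^2d-k^2+1$.
\end{proof}

The next lemma is the reason why the size of the graph will play no role.

\begin{lemma}\label{l:reduce}
Let $M$ be an $n\times n$ matrix with $n-k$ constant rows and $k\geq1$ rows $t_1B_1,\dots,t_kB_k$, where each $B_i$ is a constant $d\times n$ matrix. Then $\det M$ is a row determinant of order $k$.
\end{lemma}

\begin{proof}
If the constant rows are dependent then $\det M=0$. Otherwise, multiply $M$ on the right by an invertible constant matrix $g$ which turns the constant rows into $[\,I_{n-k}\ \ 0\,]$. Let $A_i$ consist of the last $k$ columns of $B_ig$. Then $\det M=cD_A$ for a constant $c$, which may be absorbed into $A_1$.
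\end{proof}

\begin{definition}
Let $F\in\F_{q,d}$. A tuple $(a_1,\dots,a_k)\in(\bC^d)^k$ is \emph{free for $F$} if, for every non-zero $D\in\D_k$, the polynomial
\begin{equation}\label{e:free}
z\mapsto D\big(\nabla F(z-a_1),\dots,\nabla F(z-a_k)\big)
\end{equation}
is not identically zero on $\bC^d$. The form $F$ is \emph{$k$-free} if such a tuple exists.
\end{definition}

\begin{lemma}\label{l:open}
Suppose $F$ is $k$-free and $1\leq j\leq k$. Then the tuples which are free for $F$ form a non-empty Zariski open subset of $(\bC^d)^j$.
\end{lemma}

\begin{proof}
Let $(a_1,\dots,a_k)$ be free and let $D\in\D_j$ be non-zero. Multiplying a row determinant of order $j$ by the first coordinates of $t_{j+1},\dots,t_k$ gives a row determinant of order $k$, as one sees from a block diagonal matrix. By continuity, the same operation takes $D$ to a non-zero element of $\D_k$. The polynomial \eqref{e:free} for this element is non-zero, and so the same is true of its factor coming from $D$. Thus $(a_1,\dots,a_j)$ is free.

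The pairs $([D],a)$ for which \eqref{e:free} vanishes identically form a closed subset of $\mathbb{P}\D_j\times(\bC^d)^j$. Since $\mathbb{P}\D_j$ is projective, the image of this set in $(\bC^d)^j$ is closed. That image is the set of tuples which are not free.
\end{proof}

\subsection{Placing a vertex}
Fix $F\in\F_{q,d}$ and a graph $G=(V,E)$. Orient the edges arbitrarily and give each edge $e$ a row vector $t_e$ of $d$ indeterminates. We also treat the coordinates of $p=(p_v)_{v\in V}$ as indeterminates.

For $H\subseteq E$ we define an $|E|\times d|V|$ matrix $R_H$ as follows. If $e\in H$ then the row for $e$ is the corresponding row of $R_F(G,p)$. If $e=vw\notin H$ is oriented from $v$ to $w$, then its row has $t_e$ in the columns of $v$, $-t_e$ in the columns of $w$, and zeros elsewhere. We say that $R_H$ is \emph{independent} if it has an $|E|\times|E|$ minor which is a non-zero polynomial. This does not depend on the orientation. Note that $R_E=R_F(G,p)$, while $R_\emptyset$ is the frame matrix of \cite{ww}.

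\begin{proposition}\label{p:vertex}
Let $F$ be $k$-free and let $H\subseteq E$. Suppose the vertex $v$ is incident with at most $k$ edges of $H$, and let $H'$ be obtained from $H$ by deleting these edges. If $R_{H'}$ is independent then so is $R_H$.
\end{proposition}

\begin{proof}
Let the deleted edges be $vw_1,\dots,vw_j$, where we may assume $j\geq1$. Orient them away from $v$ and write $t_i=t_{vw_i}$. The vertices $w_1,\dots,w_j$ are distinct because $G$ is simple. Choose a maximal minor $\Delta$ of $R_{H'}$ which is a non-zero polynomial. No edge of $H'$ is incident with $v$, so $\Delta$ does not involve $p_v$.

Assign complex values to $p_w$ for all $w\neq v$, and to $t_e$ for all $e\notin H$, in such a way that
\begin{enumerate}[(a)]
\item $\Delta$ becomes a non-zero polynomial $D(t_1,\dots,t_j)$, and
\item $(p_{w_1},\dots,p_{w_j})$ is free for $F$.
\end{enumerate}
Each requirement defines a non-empty Zariski open set of values, the second by Lemma \ref{l:open}, so they can be met together.

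All rows of $R_{H'}$ other than those of $vw_1,\dots,vw_j$ are now constant. Thus $D\in\D_j$ by Lemma \ref{l:reduce}. With the same values, the corresponding minor of $R_H$ is
\[D\big(\nabla F(p_v-p_{w_1}),\dots,\nabla F(p_v-p_{w_j})\big).\]
By (a) and (b) this is non-zero for some $p_v\in\bC^d$.
\end{proof}

\begin{theorem}\label{t:count}
Let $X$ be a $d$-dimensional polynomial normed space whose form is $(2d-1)$-free. Then statements (i)--(iii) of Theorem \ref{t:main} hold in $X$.
\end{theorem}

\begin{proof}
Let $G=(V,E)$ be $(d,d)$-sparse. We show by induction on $|H|$ that $R_H$ is independent for every $H\subseteq E$.

For $H=\emptyset$, partition $E$ into forests $E_1,\dots,E_d$ and let $t_e$ be the $i$-th standard basis vector for each $e\in E_i$. After permuting rows and columns, $R_\emptyset$ becomes block diagonal, and its blocks are the signed incidence matrices of the forests. Each block has independent rows.

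If $H\neq\emptyset$ then the subgraph formed by $H$ and its end vertices has average degree less than $2d$. Some vertex is therefore incident with at least one and at most $2d-1$ edges of $H$, and Proposition \ref{p:vertex} completes the induction. Taking $H=E$ shows that $G$ is independent in $X$. This proves (i).

In particular $K_{2d}$ is independent in $X$. By Lemma \ref{l:trivial} and \eqref{e:rigid}, a graph is rigid if and only if its rigidity matrix attains rank $d|V|-d$. By (i), this happens exactly when the graph has a $(d,d)$-sparse subgraph with $d|V|-d$ edges. Statements (ii) and (iii) follow.
\end{proof}

\section{Almost every form is free}\label{s:generic}

Throughout this section we put
\[k=2d-1,\qquad r=k^2(d-1)+1.\]
Note that $r\leq4d^3$, and that $\dim\mathbb{P}\D_k<r$ by Lemma \ref{l:dim}.

\subsection{Test sets}
We first record the argument of Heintz and Schnorr \cite{hs} in the form that we need. Let $W=(\bC^d)^k$.

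\begin{lemma}\label{l:hs}
There is a non-zero homogeneous polynomial $\Psi$ on $W^r$ such that, whenever $\Psi(T_1,\dots,T_r)\neq0$, no non-zero element of $\D_k$ vanishes at all of $T_1,\dots,T_r$.
\end{lemma}

\begin{proof}
Consider the closed set
\[I=\{([D],T_1,\dots,T_r)\in\mathbb{P}\D_k\times W^r: D(T_1)=\dots=D(T_r)=0\}.\]
Its fibre over each point $[D]$ is a product of $r$ hypersurfaces, and so has dimension $r(\dim W-1)$. Thus
\[\dim I\leq(r-1)+r(\dim W-1)<\dim W^r.\]
The projection of $I$ to $W^r$ is therefore a proper closed subset. It is a cone, since each $D$ is homogeneous, and we let $\Psi$ be a non-zero homogeneous polynomial which vanishes on it.
\end{proof}

\subsection{Interpolation}
We want to realise a tuple $(T_1,\dots,T_r)$ by moving a single vertex through $r$ positions while its $k$ neighbours stay fixed. This calls for interpolation on a sumset.

A finite set $S\subset\bR^s$ is \emph{$e$-poised} if the value and the gradient of a real polynomial of degree at most $e$ can be prescribed arbitrarily at all points of $S$. We use two sources of poised sets. The first is the lattice simplex
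\[\Sigma^s_e=\{\gamma\in\bZ_{\geq0}^s:|\gamma|\leq e\},\qquad|\gamma|=\gamma_1+\dots+\gamma_s,\]
which has $\binom{s+e}{e}$ elements.

\begin{lemma}\label{l:simplex}
Every subset of $\Sigma^s_e$ is $(2e+1)$-poised.
\end{lemma}

\begin{proof}
For $\gamma\in\Sigma^s_e$, the polynomial
\[L_\gamma(y)=\binom{e-y_1-\dots-y_s}{e-|\gamma|}\prod_{i=1}^s\binom{y_i}{\gamma_i}\]
has degree $e$, and $L_\gamma(\gamma)=1$. If $y\in\Sigma^s_e$ and $L_\gamma(y)\neq0$ then $y_i\geq\gamma_i$ for all $i$ and $|y|\leq|\gamma|$, so $y=\gamma$. Multiplying $L_\gamma^2$ by a suitable affine function gives any required value and gradient at $\gamma$, with zero value and gradient at the other points.
\end{proof}

The second source is the following case of the Alexander--Hirschowitz theorem.

\begin{proposition}[\cite{ah}]\label{p:ah}
Let $e\in\{3,5\}$ and $s\geq5$. If $n(s+1)\leq\binom{s+e}{e}$ then a general set of $n$ points in $\bR^s$ is $e$-poised.
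\end{proposition}

\begin{lemma}\label{l:sumset}
Suppose that \eqref{e:range} holds. Then there exist $\alpha_1,\dots,\alpha_k$ and $\beta_1,\dots,\beta_r$ in $\bR^{d-1}$ such that the $kr$ sums $\alpha_i+\beta_j$ are distinct and form a $q$-poised set.
\end{lemma}

\begin{proof}
Suppose first that $q\geq50$. By Lemma \ref{l:simplex} it is enough to obtain distinct sums in $\Sigma^{d-1}_{24}$.

If $d=3$ then $k=5$ and $r=51$. Put $\alpha_i=(i-1,0)$, and choose the $\beta_j$ among the points $(5b,c)$ with $b,c\in\bZ_{\geq0}$ and $5b+c\leq20$. There are $21+16+11+6+1=55$ such points.

If $d\geq4$, let $d_1=\lfloor d/3\rfloor$ and $d_2=d-1-d_1$. We choose the $\alpha_i$ in $\Sigma^{d_1}_8\times\{0\}$ and the $\beta_j$ in $\{0\}\times\Sigma^{d_2}_{16}$, so we need only check that these sets are large enough. The first has at least $8d_1+1\geq6d_1+3\geq k$ elements. For $d=4$ the second has $153$ elements, while $r=148$. For $d\geq5$ we have $d_2\geq3$ and $d\leq\frac32(d_2+1)$. The ratio $\binom{s+16}{16}/(s+1)^3$ increases with $s$ and equals $969/64$ at $s=3$. Hence
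\[\binom{d_2+16}{16}\geq\tfrac{969}{64}(d_2+1)^3\geq\tfrac{27}{2}(d_2+1)^3\geq4d^3\geq r.\]

Now suppose that $q\geq8$ and $d\geq1000$. Let $d_1=\lceil\sqrt{12d}\,\rceil$ and $d_2=d-1-d_1$, so that $d_2+2>d-\sqrt{12d}>0.89d$. Then
\[\frac{1}{d_1+1}\binom{d_1+3}{3}>\frac{d_1^2}{6}>k,\qquad
\frac{1}{d_2+1}\binom{d_2+5}{5}>\frac{(0.89d)^4}{120}>\frac{d^4}{200}>r.\]
By Proposition \ref{p:ah} there are a $3$-poised set $A\subset\bR^{d_1}$ of size $k$ and a $5$-poised set $B\subset\bR^{d_2}$ of size $r$. We take $A\times\{0\}$ and $\{0\}\times B$ as our two families, and show that $A\times B$ is $8$-poised.

Fix $(\alpha,\beta)\in A\times B$. Choose polynomials $g_0,\dots,g_{d_1}$ of degree at most $3$ whose (value, gradient) vectors at $\alpha$ are the standard basis of $\bR^{1+d_1}$, and which have zero value and gradient at the other points of $A$. Choose $h_0,\dots,h_{d_2}$ of degree at most $5$ in the same way for $\beta$ and $B$. The products $g_0h_0$, $g_lh_0$ and $g_0h_l$, for $l\geq1$, give the standard basis of (value, gradient) vectors at $(\alpha,\beta)$. They have zero value and gradient at every other point of $A\times B$.
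\end{proof}

\subsection{Proof of the main theorem}

\begin{theorem}\label{t:free}
Suppose that \eqref{e:range} holds. There is a non-zero homogeneous polynomial $\Phi:\F_{q,d}\to\bR$ such that every form $F$ with $\Phi(F)\neq0$ is $(2d-1)$-free. Further, if $N\geq8d^5$ then $U\mapsto\Phi(F_U)$ is a non-zero polynomial on the space of real $N\times d$ matrices.
\end{theorem}

\begin{proof}
Take $\alpha_i$ and $\beta_j$ from Lemma \ref{l:sumset}, and put $a_i=(0,-\alpha_i)$ and $z_j=(1,\beta_j)$ in $\bR^d$. Define a linear map $\ev:\F_{q,d}\to\bR^{dkr}\subset W^r$ by
\[\ev(F)=(T_1,\dots,T_r),\qquad T_j=\big(\nabla F(z_j-a_1),\dots,\nabla F(z_j-a_k)\big).\]
As $F$ ranges over $\F_{q,d}$, the polynomial $f(y)=F(1,y)$ ranges over all real polynomials of degree at most $q$. Euler's identity gives
\[\nabla F(1,y)=\big(qf(y)-\langle y,\nabla f(y)\rangle,\ \nabla f(y)\big),\]
which is an invertible linear function of $(f(y),\nabla f(y))$. Since $z_j-a_i=(1,\alpha_i+\beta_j)$, Lemma \ref{l:sumset} shows that $\ev$ maps onto $\bR^{dkr}$.

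Let $\Psi$ be as in Lemma \ref{l:hs} and set $\Phi(F)=|\Psi(\ev(F))|^2$. This is a real homogeneous polynomial, and it is non-zero because $\bR^{dkr}$ is Zariski dense in $W^r$. If $\Phi(F)\neq0$ and $D\in\D_k$ is non-zero, then $D(T_j)\neq0$ for some $j$. In other words, the polynomial \eqref{e:free} does not vanish at $z_j$. Hence $(a_1,\dots,a_k)$ is free for $F$.

For the final statement, recall that the $q$-th powers of real linear forms span $\F_{q,d}$. We may therefore choose $u_1,\dots,u_n\in\bR^d$, where $n=dkr\leq8d^5$, such that the vectors $\ev(\langle u_i,\cdot\rangle^q)$ form a basis of $\bR^n$. Let $U$ have rows $s_1u_1,\dots,s_nu_n$ followed by $N-n$ zero rows. As the positive scalars $s_i$ vary, $\ev(F_U)$ fills an open orthant with respect to this basis. The polynomial $\Psi$ cannot vanish on the whole of this orthant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
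The first part follows from Theorems \ref{t:count} and \ref{t:free}. If $N\geq8d^5$ then the matrices $U$ with $\Phi(F_U)=0$ form a set of measure zero. The column space of a Gaussian random $N\times d$ matrix is uniformly distributed in the Grassmannian, and so the second part follows too.
\end{proof}

\section{Highly connected graphs and manifold graphs}\label{s:app}

In this section $q$ and $d$ satisfy \eqref{e:range}, and $X$ is a polynomial normed space whose form satisfies $\Phi(F)\neq0$.

Every $2d$-edge-connected graph contains $d$ edge-disjoint spanning trees \cite{nw1}. Theorem \ref{t:main} therefore gives the following.

\begin{corollary}
Every $2d$-edge-connected graph is rigid in $X$.
\end{corollary}

For graphs which are rigid in Euclidean space, only the total number of edges matters.

\begin{corollary}\label{c:euclid}
Let $G=(V,E)$ be generically rigid in $\ell_2^d$. Then $G$ is rigid in $X$ if and only if $|E|\geq d|V|-d$.
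\end{corollary}

\begin{proof}
Necessity follows from Theorem \ref{t:main}(iii). For sufficiency we may assume $|V|\geq2$, and then the edge count forces $|V|\geq2d$. Choose a spanning subgraph which is minimally rigid in $\ell_2^d$. It has $d|V|-\binom{d+1}{2}$ edges, and any $n\geq d$ of its vertices span at most $dn-\binom{d+1}{2}$ edges. Add any $\binom d2$ further edges of $G$. The resulting graph has $d|V|-d$ edges, and any $n\geq d$ of its vertices span at most $dn-d$ edges. Smaller vertex sets obey the same bound, since $\binom n2\leq dn-d$ for $1\leq n\leq2d$. Thus $G$ has a $(d,d)$-tight spanning subgraph.
\end{proof}

Fogelsanger \cite{fog} proved that, for $d\geq3$, the graph of a triangulation of a closed connected $(d-1)$-manifold is generically rigid in $\ell_2^d$. Combined with Corollary \ref{c:euclid}, this gives an analogue in all dimensions of the projective plane theorem of \cite{dkn}.

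\begin{theorem}
Let $G=(V,E)$ be the graph of a triangulation of a closed connected $(d-1)$-manifold. Then $G$ is rigid in $X$ if and only if $|E|\geq d|V|-d$, and $G$ is minimally rigid in $X$ if and only if equality holds.
\end{theorem}

We close with two remarks on the position of $\ell_q^d$ among polynomial normed spaces.

\begin{remark}
Choose $U$ with $\Phi(F_U)\neq0$. As $\Phi$ is homogeneous, $\Phi(\|\cdot\|_q^q+\epsilon F_U)$ is a polynomial in $\epsilon$ with leading coefficient $\Phi(F_U)$. So the characterisation in Theorem \ref{t:main} holds for the norm $(\|x\|_q^q+\epsilon F_U(x))^{1/q}$ for all but finitely many $\epsilon>0$. Conjecture \ref{con} concerns the value $\epsilon=0$.
\end{remark}

\begin{remark}
That value cannot be reached through Theorem \ref{t:count} when $d>q$, because $F=\|\cdot\|_q^q$ is not $2q$-free. To see this, take general points $a_1,\dots,a_{2q}$ and let $l\in\{1,2\}$. The $2q$ polynomials $(z_l-a_{i,l})^{q-1}$ lie in a space of dimension $q$, and any $q$ of them are independent. Their linear relations are therefore spanned by the columns of a $2q\times q$ matrix $\Lambda_l$ whose maximal minors are all non-zero. The row determinant
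\[\det\big[\,\operatorname{diag}(t_{1,1},\dots,t_{2q,1})\Lambda_1\ \ \ \operatorname{diag}(t_{1,2},\dots,t_{2q,2})\Lambda_2\,\big]\]
is non-zero by Laplace expansion. On substituting $t_i=\nabla F(z-a_i)$, however, every column sums to zero. By Lemma \ref{l:open}, $F$ is not $2q$-free. This does not disprove Conjecture \ref{con}, since we do not claim that this determinant arises from a graph. It shows that a proof by placing one vertex at a time would have to use more about the rest of the framework than we have used here.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ah} J. Alexander and A. Hirschowitz, Polynomial interpolation in several variables, \emph{J. Algebraic Geom.} 4 (1995), 201--222.

\bibitem{dew1} S. Dewar, Equivalence of continuous, local and infinitesimal rigidity in normed spaces, \emph{Discrete Comput. Geom.} 65 (2021), 655--679.

\bibitem{dew2} S. Dewar, Infinitesimal rigidity in normed planes, \emph{SIAM J. Discrete Math.} 34 (2020), 1205--1231.

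\bibitem{dk} S. Dewar and D. Kitson, Rigid graphs in cylindrical normed spaces, arXiv:2305.08421.

\bibitem{dkn} S. Dewar, D. Kitson and A. Nixon, Which graphs are rigid in $\ell_p^d$?, arXiv:2007.15978.

\bibitem{fog} A. Fogelsanger, \emph{The generic rigidity of minimal cycles}, PhD thesis, Cornell University, 1988.

\bibitem{hs} J. Heintz and C.-P. Schnorr, Testing polynomials which are easy to compute, \emph{Proc. 12th ACM Symposium on Theory of Computing} (1980), 262--272.

\bibitem{kp} D. Kitson and S. C. Power, Infinitesimal rigidity for non-Euclidean bar-joint frameworks, \emph{Bull. Lond. Math. Soc.} 46 (2014), 685--697.

\bibitem{laman} G. Laman, On graphs and rigidity of plane skeletal structures, \emph{J. Engrg. Math.} 4 (1970), 331--340.

\bibitem{lov} L. Lov\'asz, Singular spaces of matrices and their application in combinatorics, \emph{Bol. Soc. Brasil. Mat.} 20 (1989), 87--99.

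\bibitem{nw1} C. St. J. A. Nash-Williams, Edge-disjoint spanning trees of finite graphs, \emph{J. London Math. Soc.} 36 (1961), 445--450.

\bibitem{nw2} C. St. J. A. Nash-Williams, Decomposition of finite graphs into forests, \emph{J. London Math. Soc.} 39 (1964), 12.

\bibitem{pol} H. Pollaczek-Geiringer, \"Uber die Gliederung ebener Fachwerke, \emph{Z. Angew. Math. Mech.} 7 (1927), 58--72.

\bibitem{rez} B. Reznick, Banach spaces with polynomial norms, \emph{Pacific J. Math.} 82 (1979), 223--235.

\bibitem{st} T. Sugiyama and S. Tanigawa, Generic global rigidity in $\ell_p$-space and the identifiability of the $p$-Cayley--Menger varieties, arXiv:2402.18190.

\bibitem{tay} T.-S. Tay, Rigidity of multi-graphs I: linking rigid bodies in $n$-space, \emph{J. Combin. Theory Ser. B} 36 (1984), 95--112.

\bibitem{ww} N. White and W. Whiteley, The algebraic geometry of motions of bar-and-body frameworks, \emph{SIAM J. Algebraic Discrete Methods} 8 (1987), 1--32.

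\bibitem{graver} \emph{A proof of Graver's maximality conjecture}, preprint (2026), arXiv:2612.32313.

\end{thebibliography}

\end{document}
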